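\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{The complexity of the sets of dictionaries\\ with a Borel $\omega$-power.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\ha}{\mathfrak{a}}
\newcommand{\he}{\mathfrak{e}}
\newcommand{\hs}{\mathfrak{s}}
\newcommand{\hr}{\mathfrak{r}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pt}{\medskip\noindent$\bullet$ }
\newcommand{\head}[1]{\medskip\noindent\textbf{#1} }
\newenvironment{proof}[1][Proof.]{\noindent\textbf{#1} }{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

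\begin{document}
\maketitle

\noindent{\footnotesize\textbf{Abstract.} We determine the Wadge degree of the set of dictionaries whose $\omega$-power is Borel, and of the sets of dictionaries whose $\omega$-power is $\bS^0_\xi$, or $\bP^0_\xi$, for every countable $\xi\geq1$. The first set is $\bS^1_2$-complete. All the others are $\bD^1_2$. For $\xi\geq2$, each of them is equivalent to the $\Sigma_1$ truth problem of an explicit level of the constructible hierarchy, or to its complement.}

\section{Introduction.}

Fix an integer $n\geq2$, viewed as the alphabet $\{0,\ldots,n-1\}$. A dictionary is a set $A\subseteq n^{<\omega}$ of finite words. We write $A^-:=A\setminus\{\emptyset\}$.

\begin{defi}
The $\omega$-power of $A$ is $A^\infty:=\{a_0a_1\ldots\in n^\omega\mid\forall i\ a_i\in A^-\}$.
\end{defi}

Every $\omega$-power is analytic. Lecomte asked in [L] for the complexity of the following subsets of the Cantor space $2^{n^{<\omega}}$, where $1\leq\xi<\omega_1$:
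$$\bS_\xi:=\{A\mid A^\infty\in\bS^0_\xi\},\quad\bP_\xi:=\{A\mid A^\infty\in\bP^0_\xi\},\quad\bD:=\{A\mid A^\infty\mbox{ is Borel}\}.$$
The best bounds that we know of are the following (see also the survey [FL2]).

\medskip\noindent(1) All these sets are $\bS^1_2$, by [L]. The main theorem of [L] says that, $\bP_1$ apart, they become true co-analytic sets if one also requires $A^\infty\in\Delta^1_1(A)$. It is asked there whether this requirement is automatic.

\medskip\noindent(2) Finkel and Lecomte [FL1] proved that $\bS_\xi$ and $\bP_\xi$ are $\bP^1_1$-hard if $\xi\geq3$.

\medskip\noindent(3) Finkel [F] reduced $\bS_2$ to $\bD$, deduced that $\bD$ is not $\bP^0_2$, and recorded the exact complexities as an open problem.

\medskip We solve this problem for all these sets, in ZFC. The answer involves four kinds of ordinals. Given $y\in2^\omega$, we write $L_\gamma$ for $L_\gamma[y]$, and the language of set theory has a constant for $y$. ``Admissible'' means $y$-admissible and greater than $\omega$, and $\gamma^+$ is the least admissible ordinal above $\gamma$. We say that $\aleph_\eta$ \emph{exists} in $L_\beta$ if $L_\beta$ has more than $\eta$ infinite cardinals, and that $\gamma$ is \emph{$\eta$-large} if $\gamma=\aleph_\eta$ in $L_{\gamma^+}$.

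\begin{defi}
Let $\eta<\omega_1^y$.

\smallskip\noindent- $\ha_\eta(y)$ is the least admissible $\beta$ such that $\aleph_\eta$ exists in $L_\beta$.

\smallskip\noindent- $\he_\eta(y)$ is the least limit $\delta$ such that $\aleph_\eta$ exists in $L_\delta$ and $L_\zeta\prec_{\Sigma_2}L_\delta$ for some $\zeta$ with $\aleph_\eta^{L_\delta}<\zeta<\delta$.

\smallskip\noindent- If $\eta$ is a successor, $\hs_\eta(y)$ is the least admissible $\beta$ such that, in $L_\beta$, $\aleph_\eta$ exists and has a stationary set of $\eta$-large elements.

\smallskip\noindent- If $\eta$ is a limit, $\hr_\eta(y)$ is the least $\kappa>\omega$ which \emph{reflects}: whenever $\sigma$ is $\Sigma_1$, $u<\kappa$ and $L_{\kappa^+}\models\neg\sigma(\kappa,u)$, there is an $\eta$-large $\gamma$ with $u<\gamma<\kappa$ and $L_{\gamma^+}\models\neg\sigma(\gamma,u)$.
\end{defi}

These ordinals exist and are countable, as one sees by collapsing a countable elementary substructure of $L_{\aleph_{\eta+2}}$. Given $\xi$, fix any $p\in2^\omega$ with $\xi<\omega_1^p$. If $\hh$ is one of these four functions, with $\eta\leq\xi$, we set
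$$T(\hh):=\{(\varphi,z)\mid\varphi\mbox{ is a }\Sigma_1\mbox{ sentence},\ z\in2^\omega,\ L_{\hh(p\oplus z)}[p\oplus z]\models\varphi\}\subseteq\omega\times2^\omega.$$
We write $\leq_W$ and $\equiv_W$ for continuous reducibility and equivalence.

\begin{thm}\label{main}
(a) $\bD$ is $\bS^1_2$-complete.

\smallskip\noindent(b) $\bP_1$ is $\bP^1_1$-complete. $\bS_1$ is complete for the complements of the sets obtained by the Souslin operation from co-analytic sets.

\smallskip\noindent(c) If $\xi$ is a limit, then $\bP_\xi\equiv_WT(\ha_\xi)$ and $\bS_\xi\equiv_W\neg T(\hr_\xi)$.

\smallskip\noindent(d) If $\xi=1+\eta+1$ and $\eta$ is $0$ or a limit, then $\bP_\xi\equiv_WT(\ha_{\eta+1})$ and $\bS_\xi\equiv_WT(\he_\eta)$.

\smallskip\noindent(e) If $\xi=1+\eta+1$ and $\eta$ is a successor, then $\bP_\xi\equiv_WT(\ha_\eta)$ and $\bS_\xi\equiv_WT(\hs_\eta)$.
\end{thm}

For example, deciding whether $A^\infty$ is $G_\delta$ is exactly as hard as $\Sigma_1$ truth in the minimal model of KP $+$ ``$\aleph_1$ exists'' over a real. By Welch's analysis of infinite time Turing machines [W], deciding whether $A^\infty$ is $F_\sigma$ is exactly as hard as the halting problem of these machines on real inputs.

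\begin{cor}\label{cor}
(a) All the sets $\bS_\xi$ and $\bP_\xi$ are $\bD^1_2$, so none of them is $\bS^1_2$-complete.

\smallskip\noindent(b) The only co-analytic one is $\bP_1$. In particular some open $\omega$-power $A^\infty$ is not $\Delta^1_1(A)$.

\smallskip\noindent(c) $\bP_2\equiv_W\bP_3$, and $\bP_{\lambda+1}\equiv_W\bP_{\lambda+2}$ for each limit $\lambda$. In all other cases, $\xi<\xi'$ implies $\bP_\xi<_W\bP_{\xi'}$.
\end{cor}

\pt In Section 2 we code graphs into dictionaries and prove (b) of the theorem. Storing a state in the position of a cut, and accepting all badly formed sequences, are ideas from Theorems 12 and 15 of [L]. Transition systems were coded into dictionaries in [FL1]. Our coding also preserves the lowest Borel classes.

\pt In Sections 3 and 4 we apply this coding to the ordinals of $\omega$-models of KP. This gives (a) and the lower bounds. Comparing such models through their sets of small rank goes back to Friedman [Fr] and Martin, and the count in Lemma \ref{cells} parallels [HKL]. Reflection to admissible sets was used by Hachtman [Ha] to calibrate Borel determinacy.

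\pt In Section 5 we get the upper bounds by bounding the natural rank on $\neg A^\infty$, which was introduced in [L]. We use Louveau's separation theorem [Lou] and Stern's forcing analysis of Borel sets of bounded rank ([S], see also [Hj]). For the lengths of countable co-analytic ranks with no bound on the Borel class, see [KMS] and [CSW].

\section{Graphs, closed $\omega$-powers and open $\omega$-powers.}

\head{Notation.} We follow [K]. We write $s\prec\alpha$ if $s$ is a prefix of $\alpha$, and then $\alpha-s$ is the rest of $\alpha$. Also $A^-X:=\{a\alpha\mid a\in A^-,\ \alpha\in X\}$. We will often use that $A^\infty=A^-A^\infty$, and that
$$X\subseteq A^-X\ \Rightarrow\ X\subseteq A^\infty.\eqno(*)$$
A \emph{graph} is a countable set $Q$ of states with an open label $E_{q,r}\subseteq2^\omega\times2^\omega$ for each pair of states. Labels that we do not mention are empty. We set
$$P_q(z):=\{x\in2^\omega\mid\exists(r_j)\in Q^\omega\ \ r_0=q\mbox{ and }\forall j\ (z,x)\in E_{r_j,r_{j+1}}\}.$$

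\begin{lem}\label{coding}
For each graph there is a continuous map $z\mapsto A_z$ with the following property. Let $\Gamma$ be $\bS^0_\xi$ with $\xi\geq1$, or $\bP^0_\xi$ with $\xi\geq2$, or the class of Borel sets. Then $A_z^\infty\in\Gamma$ if and only if $P_q(z)\in\Gamma$ for every $q$.
\end{lem}

\begin{proof}
Let $(q_k)$ list $Q$, each state infinitely often. Set $b_k(x):=10^{k+1}1\,(x|(k+1))$ and $f_k(x):=b_k(x)b_{k+1}(x)\ldots$ Then $f_k$ embeds $2^\omega$ onto a compact set $K_k\subseteq N_{10^{k+1}1}$, and $K:=\{10^\infty\}\cup\bigcup_kK_k$ is compact. We put in $A_z$

\smallskip\noindent- the words $s$ with $N_s\cap K=\emptyset$,

\noindent- the words $b_k(x)\ldots b_{l-1}(x)$ with $k<l$ and $N_{z|l}\times N_{x|l}\subseteq E_{q_k,q_l}$.

\smallskip A word of the second kind determines $k$, $l$ and $x|l$, so $z\mapsto A_z$ is continuous. If $\alpha\notin K$, then all long prefixes of $\alpha$ are in $A_z$. Infinitely many tails of $\alpha$ do not begin with $10$, and these are outside $K$. So $\neg K\subseteq A_z^\infty$ by $(*)$. No prefix of $10^\infty$ is in $A_z$. A prefix of $f_k(x)$ in $A_z$ has the form $b_k(x)\ldots b_{l-1}(x)$, and leaves the tail $f_l(x)$. As labels are open and states recur, $f_k(x)\in A_z^\infty$ exactly when $x\in P_{q_k}(z)$. Thus
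$$A_z^\infty=\neg K\cup\bigcup_kf_k[P_{q_k}(z)],\qquad\neg A_z^\infty=\{10^\infty\}\cup\bigcup_kf_k[\neg P_{q_k}(z)].$$
Each $K_k$ is clopen in $K$, and the lemma follows.
\end{proof}

For $s\in\omega^{\leq\omega}$ we set $\psi(s):=0^{s(0)}10^{s(1)}1\ldots$

\begin{prop}
$\bP_1$ is $\bP^1_1$-complete.
\end{prop}

\begin{proof}
Let $C$ be the closure of $A^\infty$. A sequence is in $C$ when each of its prefixes extends to a finite concatenation of words of $A^-$, which is an arithmetical condition. By $(*)$, $A^\infty$ is closed if and only if $C\subseteq A^-C$. So $\bP_1$ is co-analytic.

For a nonempty tree $T$ on $\omega$, let $A:=\{0\}\cup\{2\psi(s)\mid s\in T\}\subseteq3^{<\omega}$. If $\beta$ is a branch of $T$, then $2\psi(\beta)$ is the limit of the points $2\psi(\beta|m)0^\infty$ of $A^\infty$, and is not in $A^\infty$. Suppose now that $T$ is well-founded and $\alpha\in C$. If $\alpha(0)=0$, then $\alpha-0\in C$. Otherwise $\alpha(0)=2$, and by well-foundedness the maximal block without $2$ which follows is $\psi(s)0^k$, with $s\in T$ and $k\leq\omega$. If $k=\omega$, then $\alpha\in A^\infty$. If not, all points of $A^\infty$ near $\alpha$ have first word $2\psi(s)$, so $\alpha-2\psi(s)\in C$. Thus $A^\infty$ is closed. Finally, replace the letters $0,1,2$ with $00,01,10$.
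\end{proof}

\begin{prop}
$\bS_1$ is complete for the sets of the form $\{z\mid\forall\beta\in\omega^\omega\ \exists m\ z\in B_{\beta|m}\}$, where the $B_s$ are analytic.
\end{prop}

\begin{proof}
Call $F\subseteq n^{<\omega}$ stable if $U:=\bigcup_{s\in F}N_s$ satisfies $U\subseteq A^-U$. By compactness this is arithmetical in $F$ and $A$, and by $(*)$ it implies $U\subseteq A^\infty$. If $A^\infty$ is open, then $\{s\mid N_s\subseteq A^\infty\}$ is stable. So $A^\infty$ is open if and only if, for each sequence $(a_i)$ of nonempty words, there is $m$ such that $a_m\notin A$ or $a_0\ldots a_m$ lies in a stable set. This has the required form.

Conversely, let $(B_s)$ be given. We may assume that $B_s\subseteq B_t$ if $s\prec t$. Choose trees $R_s(z)$, continuous in $z$, that are ill-founded exactly when $z\in B_s$. Our states are the $s$ and the $(s,t)$, for $s,t\in\omega^{<\omega}$. The label from $s$ to $sk$ is ``$\psi(sk)\prec x$''. The label from $s$ to $(s,\emptyset)$ is ``$\psi(s)\prec x$''. The label from $(s,t)$ to $(s,tk)$ is ``$tk\in R_s(z)$''. Then $P_{(s,t)}(z)$ is $\emptyset$ or $2^\omega$, and
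$$P_s(z)=\{\psi(\beta)\mid s\prec\beta\in\omega^\omega\}\cup\bigcup\{N_{\psi(t)}\mid s\prec t,\ z\in B_t\}.$$
If $\forall\beta\,\exists m\ z\in B_{\beta|m}$, the second part contains the first, so $P_s(z)$ is open. If $\beta$ is a counterexample, then $\psi(\beta)\in P_\emptyset(z)$ is the limit of the points $\psi(\beta|m)0^\infty\notin P_\emptyset(z)$. Apply Lemma \ref{coding}.
\end{proof}

\section{Borel $\omega$-powers and $\omega$-models.}

A \emph{level} is a set $L_b$ with $b>\omega$ a limit ordinal. We use the following standard facts (see [B], [D]).

\medskip\noindent(L1) Levels have a uniformly defined well-ordering $<_L$ and a uniform $\Sigma_1$ Skolem function. A $\Sigma_1$-elementary substructure of a level is isomorphic to a level. Let $\kappa$ be an infinite cardinal of a level $L_b$. Each subset of $L_\kappa$ in $L_b$ lies in some $L_{b'}$, with $b'$ of cardinality at most $\kappa$ in $L_b$. If $\kappa>\omega$, then $\kappa$ is admissible and a limit of admissibles, and $L_\kappa$, $L_b$ have the same cardinals below $\kappa$. All this is provable in KP.

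\medskip\noindent(L2) If $\gamma$ is $\eta$-large, $\eta\geq1$, then each element of $L_{\gamma^+}$ is $\Sigma_1$-definable there from $\gamma$ and an ordinal below $\gamma$. Indeed, $\gamma$ is the largest cardinal of $L_{\gamma^+}$, so the $\Sigma_1$ hull of $\gamma\cup\{\gamma\}$ is a level. A proper $\Sigma_1$-elementary initial segment would be admissible.

\medskip\noindent(L3) Let $M$ be an $\omega$-model of KP $+\ V=L[y]$. The height $\beta(M)$ of its standard part is admissible, and $L_b^M=L_b$ for $b<\beta(M)$. If $M$ is ill-founded, each definable set of standard ordinals is bounded in $\beta(M)$. So a definable set which is cofinal in $\beta(M)$ has nonstandard members below any nonstandard ordinal (overspill).

\head{Notation.} Let $p\in2^\omega$ and let $\Theta$ be a sentence. For $z\in2^\omega$, put $y:=p\oplus z$. Let $\Mod_z\subseteq2^\omega$ be the set of elementary diagrams $x$ of the $\omega$-models $M_x$ of KP $+\ V=L[y]+\Theta$ with universe $\omega$. The set $\{(z,x)\mid x\in\Mod_z\}$ is the intersection of a decreasing sequence $(O_m)$ of open sets. For $a\in\omega$ we set
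$$\St_a:=\{x\in\Mod_z\mid a\mbox{ is a standard ordinal of }M_x\}.$$

\begin{lem}\label{models}
There are continuous maps $z\mapsto A_z$ and $z\mapsto A'_z$ such that, for $\xi\geq2$:

\smallskip\noindent(a) If all admissible levels satisfy $\Theta$, then neither $A_z^\infty$ nor ${A'_z}^\infty$ is Borel.

\noindent(b) If every $\St_a$ is $\bS^0_\xi$ (resp., Borel) in $\Mod_z$, then $A_z^\infty$ is $\bP^0_\xi$ (resp., Borel).

\noindent(c) If every $\St_a$ is $\bP^0_\xi$ in $\Mod_z$, then ${A'_z}^\infty$ is $\bS^0_\xi$.
\end{lem}

\begin{proof}
Let $C_{a,b}$ be the clopen condition ``$x$ says that $b<a$ are ordinals'', and let $I_a$ be the set of $x\in\Mod_z$ in which $a$ is a nonstandard ordinal.

The first graph has states $(a,m)$, with label $C_{a,b}\cap O_m$ from $(a,m)$ to $(b,m+1)$. Then $P_{(a,m)}(z)=I_a$.

The second graph has states $a$ and $(m,j)$. The label from $a$ to $b$ is $C_{a,b}$, and the label from $a$ to $(m,0)$ is everything. The label from $(m,j)$ to $(m,j+1)$ is ``$N_{z|j}\times N_{x|j}\not\subseteq O_m$''. Then $P_{(m,j)}(z)$ is closed and $P_a(z)=I_a\cup\neg\Mod_z$.

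Lemma \ref{coding} gives the maps, and (b) and (c). If one of the two $\omega$-powers is Borel, then every $\St_a$ is Borel. By the boundedness theorem, the standard ordinals of the models in $\Mod_z$ are then bounded in $\omega_1$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a).]
The set $\bD$ is $\bS^1_2$ by [L]. Let $B\subseteq2^\omega$ be $\Sigma^1_2(p)$. By Shoenfield's theorem there is a $\Sigma_1$ sentence $\varphi$ such that $z\in B$ if and only if some countable level $L_\varrho[p\oplus z]$ satisfies $\varphi$. Let $\Theta$ say that no level satisfies $\varphi$. If $z\notin B$, then $A_z^\infty$ is not Borel, by Lemma \ref{models}(a). If $z\in B$, with witness $\varrho$, then $\beta(M_x)\leq\varrho$ for all $x\in\Mod_z$. So $a$ is standard exactly when its predecessors have order type less than $\varrho$. Thus $\St_a$ is Borel, and so is $A_z^\infty$.
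\end{proof}

\section{The lower bounds.}

Fix $\xi\geq2$, $p$, and a $\Sigma_1$ sentence $\varphi$. The ordinals up to $\xi+1$ are standard, countable and definable from $p$ in all our models. For each $\hh$ we choose a sentence $\Theta$.

\pt Let $\hh$ be $\ha_\eta$, $\he_\eta$ or $\hs_\eta$. Then $\Theta$ says: if a level $L_b$ satisfies $\varphi$, then some ordinal $\leq b$ has the property defining $\hh$. If $(\varphi,z)\notin T(\hh)$, all admissible levels satisfy $\Theta$. If $(\varphi,z)\in T(\hh)$, choose a level $L_\varrho\models\varphi$ with $\varrho<\hh(y)$. Then $\beta(M_x)\leq\varrho$ for all $x\in\Mod_z$.

\pt Let $\hh=\hr_\eta$. A \emph{name} of a limit of admissibles $\kappa$ is a pair $(\sigma,u)$, with $\sigma$ a $\Sigma_1$ formula and $u<\kappa$, such that

\smallskip\noindent- $L_b\models\neg\sigma(\kappa,u)$ for each limit $b>\kappa$ with no admissible in $(\kappa,b]$,

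\noindent- $L_{\gamma^+}\models\sigma(\gamma,u)$ for each $\eta$-large $\gamma$ with $u<\gamma<\kappa$.

\smallskip\noindent So $\kappa$ has a name if and only if it does not reflect. A name of a standard $\kappa$ in the sense of $M_x$ is a true name, by (L3). Note that $\hr_\eta(y)$ is a limit of $\eta$-large ordinals, hence of admissibles.

Here $\Theta$ says: each limit of admissibles $\kappa$ such that no level below $\kappa$ satisfies $\varphi$ has a name. If $(\varphi,z)\in T(\hr_\eta)$, all admissible levels satisfy $\Theta$. If $(\varphi,z)\notin T(\hr_\eta)$, put $\varrho:=\hr_\eta(y)$. Then $\beta(M_x)\leq\varrho$, and each standard limit of admissibles has a name in $M_x$.

\medskip By Lemma \ref{models}, it remains to compute the complexity of $\St_a$ in the case where $\varrho$ has been defined. We fix such a $z$ for the rest of the section. Complexities are relative to $\Mod_z$, so that first order conditions on $M_x$ are clopen. We write $M$ for $M_x$ and $\beta$ for $\beta(M)$. We say that $u\in\omega$ \emph{denotes} $u_0$ if $u$ is in the standard part of $M$ and collapses to $u_0$. Finally, we set
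$$i^*:=1+i\ \mbox{ if }i\mbox{ is }0\mbox{ or a limit},\qquad i^*:=1+i+1\ \mbox{ if }i\mbox{ is a successor}.$$

\begin{lem}\label{cells}
Let $i\leq\xi$, $k\in\omega$ and $k_0<\varrho$. There is a countable family of $\bP^0_{i^*}$ sets, the \emph{$i$-cells for $(k,k_0)$}, such that:

\smallskip\noindent(a) On a cell, $k$ denotes $k_0$. For $u\in\omega$ and $u_0<k_0$, ``$u$ denotes $u_0$'' is $\bD^0_{1+i}$ in the cell.

\noindent(b) If $k$ denotes $k_0$, and $k_0$ has cardinality at most $\aleph_i$ in $L_\beta$, then $x$ lies in a cell.
\end{lem}

\begin{proof}
A \emph{chart} for an ordinal $k_0$ is a pair $(D,f)$, where $D\subseteq V_{\omega+i}$ is transitive and $f:k_0\to D$ is one-to-one.

\pt Under the hypothesis of (b), $L_\beta$ contains a chart for $k_0$. It is enough to check, by induction on $j$, that $L_\beta$ contains an injection of its $\aleph_j$ into $V_{\omega+j}$. To pass from $j$ to $j+1$, send $u<\aleph_{j+1}$ to the $<_L$-least subset of $\aleph_j$ coding a well-ordering of type $u$, and take its image under the injection for $j$. If $j$ is a limit, send $u<\aleph_j$ to the $<_L$-least well-ordering of type $u$ lying in $V_{\omega+j}$. Both maps are in $L_\beta$, by $\Sigma_1$ replacement.

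\pt Fix a chart $(D_0,f_0)\in L_\varrho$ for $k_0$, and $D,f\in\omega$. We work on the clopen set where $M$ says that $(D,f)$ is a chart for $k$. We define $v\sim v_0$, for $v$ in $D$ and $v_0\in D_0$, by induction on the rank of $v_0$. If this rank is finite, $v\sim v_0$ means $M\models v=v_0$, which is clopen. If it is $\omega+j$, then $v\sim v_0$ means that $v$ has rank $\omega+j$ in $M$ and that
$$v'\sim v'_0\ \Rightarrow\ (M\models v'\in v\Leftrightarrow v'_0\in v_0)$$
for all $v'$ in $D$ and all $v'_0\in D_0$ of rank less than $\omega+j$. By induction, this is $\bP^0_{1+j}$. Write $u\simeq u_0$ if $f(u)\sim f_0(u_0)$. As $j<i$, this is $\bD^0_{1+i}$.

The cell given by these data is the set where $\simeq$ is an order isomorphism from the ordinals of $M$ below $k$ onto $k_0$. Preservation of the order is $\bP^0_{1+i}$. That $\simeq$ is total and onto is $\bP^0_{1+i+1}$. If $i$ is a limit, it is an intersection of $\bP^0_{1+j+2}$ conditions, one for each rank, so it is $\bP^0_i$. If $i=0$, it says that $f$ and $f_0$ have the same range in $V_\omega$, which is closed. So the cell is $\bP^0_{i^*}$, and (a) is clear. If $(D,f)$ denotes $(D_0,f_0)$, then $\sim$ is equality, by extensionality. This gives (b).
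\end{proof}

In (c), (d) and (e) of Theorem \ref{main}, the index of $\ha$ is the least $\eta$ with $\eta^*\geq\xi$.

\begin{prop}
If $\eta$ is least with $\eta^*\geq\xi$, then $T(\ha_\eta)\leq_W\bP_\xi$.
\end{prop}

\begin{proof}
As $\beta<\ha_\eta(y)$, each standard ordinal has cardinality at most $\aleph_i$ in $L_\beta$, for some $i<\eta$. So $\St_a$ is the union of the $i$-cells for $(a,k_0)$, with $i<\eta$ and $k_0<\varrho$. It is $\bS^0_\xi$.
\end{proof}

For $\bS_\xi$ we must instead recognize the nonstandard ordinals. Note that if $M\models e\subseteq k\times k$ and $e_0\subseteq k_0\times k_0$, then ``$e$ denotes $e_0$'' is $\bP^0_{1+i}$ in each $i$-cell for $(k,k_0)$.

\begin{lem}\label{collapse}
Let $\eta\leq\xi$. There are $\bS^0_{1+i+2}$ sets $E_i(a)$, for $i<\eta$ and $a\in\omega$, such that:

\smallskip\noindent(a) On $E_i(a)$, $a$ is a nonstandard ordinal.

\noindent(b) If $a$ is a nonstandard limit ordinal and $x\notin\bigcup_{i<\eta}E_i(a)$, then $\aleph_\eta$ exists in $L_a^M$ and in $L_\beta$, with the same standard value.

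\smallskip\noindent If $\eta\geq1$, there are also sets $G(g)$, $g\in\omega$, which are countable unions of $\bS^0_{1+i+2}$ sets, $i<\eta$, such that:

\smallskip\noindent(c) If $x\in G(g)$ and $g$ is standard, then $g$ is $\eta$-large. If $g$ denotes $\aleph_\eta^{L_\beta}$, then $x\in G(g)$.
\end{lem}

\begin{proof}
Put $x$ in $E_i(a)$ if there are $k$, $k_0$ and $e$ such that $x$ is in an $i$-cell for $(k,k_0)$, $M$ says that $e\in L_a$ is an ordering of $k$ isomorphic to an ordinal below $a$, and $e$ denotes none of the well-orderings of $k_0$ in $L_\varrho$. The last condition is $\bP^0_{1+i+1}$ in the cell, so $E_i(a)$ is $\bS^0_{1+i+2}$. It fails if $a$ is standard, which proves (a).

\pt For (b), we show by induction on $i\leq\eta$ that $\aleph_i$ exists in $L_a^M$ and is standard. By (L1) it is then $\aleph_i^{L_\beta}$. Assume this for some $i<\eta$. If a nonstandard ordinal had cardinality $\aleph_i$ in $L_a^M$, it would give an ill-founded $e$, and $x$ would be in $E_i(a)$. So the ordinals of this cardinality are standard. By (L3) their supremum is standard, and it is $\aleph_{i+1}$ in $L_a^M$. At limit stages, (L3) applies in the same way to the set of earlier cardinals.

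\pt Call $b$ \emph{bad} for $g$ if $b>g$ is a limit, there is no admissible in $(g,b]$, and $g$ is not $\aleph_\eta$ in $L_b$. Put $x$ in $G(g)$ if $M$ has no ordinal bad for $g$, or if $x\in\bigcup_{i<\eta}E_i(b)$ for the least bad $b$. If $g$ is standard and not $\eta$-large, there is a bad $b<g^+\leq\beta$, so $x\notin G(g)$ by (a). If $g$ denotes $\aleph_\eta^{L_\beta}$, any bad $b$ is nonstandard, and $x\in G(g)$ by (b).
\end{proof}

\begin{lem}\label{scattered}
Let $\varrho<\he_\eta(y)$, and let $I$ be the set of limit $b\leq\varrho$ such that a given $\gamma$ is $\aleph_\eta$ in $L_b$. Allow parameters from $\gamma\cup\{\gamma\}$ in all formulas. Then each $L_b$, $b\in I$, is pointwise definable, and the set $\mathcal T_\gamma$ of their theories is scattered, hence $G_\delta$.
\end{lem}

\begin{proof}
By (L1), $I$ is an initial segment of the limit ordinals above $\gamma$. If $L_{b'}$ is pointwise definable, it has cardinality $\gamma$ in $L_{b'+\omega}$. So, inductively, each set in $L_b$ has cardinality at most $\gamma$ there. The definable elements of $L_b$ therefore form a transitive elementary substructure. It is a level, and it is all of $L_b$ since $b<\he_\eta(y)$. In particular, distinct $b\in I$ give distinct theories.

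\pt Suppose that the theories given by some nonempty $Z\subseteq I$ have no isolated point. Choose $Z$ with $\delta:=\sup\{b+1\mid b\in Z\}$ minimal. By minimality, a sentence true at some $b\in Z$ is true at a set of $b\in Z$ with the same supremum. So $Z$ has no largest element, $\delta\in I$, and
$$\mbox{a sentence true at some }b\in Z\mbox{ is true at cofinally many }b\in Z.\eqno(\dagger)$$
Let $X$ be the set of $u\in L_\delta$ for which one formula defines $u$ in $L_b$ for all large $b\in Z$. Using $<_L$-least surjections from $\gamma$, we see that $X$ is transitive. Let $b_0:=\min Z$. By $(\dagger)$, each subset of $\gamma$ in $X$ is definable over $L_{b_0}$. So the theory of $L_{b_0}$, coded in $\gamma$, is in $L_\delta\setminus X$.

\pt Suppose that $L_\delta\models\exists u\,\forall v\,\chi$, where $\chi$ is $\Delta_0$ with parameters in $X$. For large $b\in Z$, let $u_b$ be the $<_L$-least witness in the sense of $L_b$. It is nondecreasing in $b$, and bounded by any witness for $L_\delta$. Let $l_b$ be the least $l\in I$ with $u_b\in L_l$. The $l_b$ are bounded below $\delta$. By minimality of $\delta$, some $l_{b_1}$ is isolated among them by a sentence $\chi'$. Let $\chi''$ define $u_{b_1}$ in $L_{l_{b_1}}$. The statement ``$L_{l_b}\models\chi'$, and $\chi''$ defines $u_b$ in $L_{l_b}$'' is a sentence about $L_b$, true at $b_1$. By $(\dagger)$, $u_b=u_{b_1}$ cofinally often, hence eventually. So $u_{b_1}$ is in $X$ and is a witness for $L_\delta$.

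Thus $X\prec_{\Sigma_2}L_\delta$, and $X=L_\zeta$ with $\gamma<\zeta<\delta$. This contradicts $\delta<\he_\eta(y)$.
\end{proof}

\begin{prop}
In cases (c), (d), (e) of Theorem \ref{main}, the sets $\neg T(\hr_\xi)$, $T(\he_\eta)$, $T(\hs_\eta)$ respectively are reducible to $\bS_\xi$.
\end{prop}

\begin{proof}
Put $\eta:=\xi$ in case (c). In all cases the sets $E_i(a)$, $i<\eta$, and $G(g)$ are $\bS^0_\xi$. We will define $\bS^0_\xi$ sets $F(a)$ such that

\smallskip\noindent(i) on $F(a)$, $a$ is a nonstandard ordinal,

\noindent(ii) if $a$ is nonstandard, then $x\in F(a')\cup\bigcup_{i<\eta}E_i(a')$ for some $a'\leq a$ in $M$.

\smallskip\noindent This makes $\St_a$ a $\bP^0_\xi$ set, as required. To check (ii), we may assume that $a$ is a limit and that $x$ is in no $E_i(a')$ with $a'\leq a$. By Lemma \ref{collapse}, $\gamma:=\aleph_\eta^{L_\beta}$ exists and is $\aleph_\eta$ in $L^M_{a'}$ for each nonstandard limit $a'\leq a$.

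\pt\emph{Case (d).} Put $x$ in $F(a)$ if, for some $g$ and $\gamma$, $x$ is in an $\eta$-cell for $(g,\gamma)$, $M$ says that $a$ is a limit and $g=\aleph_\eta^{L_a}$, and one of the following holds. Either $M$ says that $L_a$ is not pointwise definable from $g\cup\{g\}$, or the theory of $L_a^M$ with these parameters is not in $\mathcal T_\gamma$.

The cell is $\bP^0_{1+\eta}$, and on it this theory is a $\bS^0_{1+\eta}$-measurable function of $x$. So $F(a)$ is $\bS^0_{1+\eta+1}$, and (i) holds, by Lemma \ref{scattered}. Pointwise definable structures with the same theory are isomorphic. So $x\in F(a)$ in the situation of (ii).

\pt\emph{A reduction for cases (c) and (e).} In the situation of (ii), we claim that $\beta=\gamma^+$. Otherwise we can form small elementary substructures of $L_{\gamma^+}$ inside $L_\beta$, and their collapses send $\gamma$ to $\eta$-large ordinals. In case (e), this gives a club of $\eta$-large ordinals in $\gamma$ which lies in $L_\beta$, so $\hs_\eta(y)\leq\beta$. In case (c), the hulls of $\aleph_i\cup\{\gamma\}$, for $1\leq i<\eta$, show that $\gamma$ reflects. Both conclusions are absurd. By overspill, we may therefore assume that $M$ has no admissible in $(\gamma,a]$.

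\pt\emph{Case (c).} Put $x$ in $F(a)$ if there are an $\eta$-large $\gamma<\varrho$ with a name $(\sigma,u_0)$, a $\Sigma_1$ formula $\sigma'$ and $v_0<\gamma$ with $L_{\gamma^+}\models\neg\sigma'(\gamma,v_0)$, and $g,u,v\in\omega$, such that

\smallskip\noindent- $x\in G(g)$, and $x$ lies in cells of index less than $\eta$ for $(u,u_0)$ and for $(v,v_0)$,

\noindent- $M$ says that $(\sigma,u)$ is a name of $g<a$, that $(g,a]$ contains no admissible, and that $L_a\models\sigma'(g,v)$.

\smallskip\noindent This set is $\bS^0_\xi$. Suppose that $x\in F(a)$ and $a$ is standard. Then $g$ and $\gamma$ are $\eta$-large and have a common name, so they are equal. Thus $a<\gamma^+$ and $L_a\models\sigma'(\gamma,v_0)$, a contradiction. This proves (i).

For (ii), $M$ has a name for $\gamma$. By (L2), for each standard $b>\gamma$, some $\Sigma_1$ statement $\sigma'(\gamma,v)$ with $v<\gamma$ is true in $L_a^M$ and false in $L_b$. By overspill this also holds for some nonstandard $b$, and then $\sigma'(\gamma,v)$ is false in $L_{\gamma^+}$. Ordinals below $\gamma$ have cardinality less than $\aleph_\eta$ in $L_\beta$, so the required cells exist, and $x\in F(a)$.

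\pt\emph{Case (e).} Write $\eta=i+1$, so that $\xi=1+i+2$. Let $\gamma$ be $\eta$-large with $\gamma^+\leq\varrho$. As $\gamma^+<\hs_\eta(y)$, some club $C_\gamma\subseteq\gamma$ in $L_{\gamma^+}$ has no $\eta$-large element. By (L2) it is $\Sigma_1$-definable from $\gamma$ and some $u_\gamma<\gamma$.

On an $i$-cell for $(k,k_0)$, say that $u$ is \emph{seen to be} $u_0$ if some $e$, which in $M$ orders a subset of $k$ in type $u$, denotes a well-ordering of type $u_0$ lying in $L_\varrho$. This condition is $\bS^0_{1+i+1}$, and it implies that $u$ denotes $u_0$. Put $x$ in $F(a)$ if there are such a $\gamma$, and $g,k,k_0$, such that $x$ is in $G(g)$ and in an $i$-cell for $(k,k_0)$, and

\smallskip\noindent- $M$ says that $a$ is a limit, $k=\aleph_i^{L_a}$, $g=\aleph_\eta^{L_a}$, and $(g,a]$ contains no admissible,

\noindent- some $u<g$ is seen to be $u_\gamma$,

\noindent- whenever $u<g$ is seen to be $u_0$, we have $u_0<\gamma$, and each $\Sigma_1$ formula true of $(\gamma,u_0)$ in $L_{\gamma^+}$ is true of $(g,u)$ in $L_a^M$.

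\smallskip\noindent The last condition is $\bP^0_{1+i+1}$, so $F(a)$ is $\bS^0_\xi$. For (ii), take for $g$ the ordinal $\gamma$ itself, and use $L_{\gamma^+}\subseteq L_a^M$.

For (i), suppose that $x\in F(a)$ and $a$ is standard. Each $u<g$ is seen to be itself, so $u_\gamma<g\leq\gamma$. Let $H$ be the $\Sigma_1$ hull of $g\cup\{\gamma\}$ in $L_{\gamma^+}$. By the last condition, the Skolem function induces an embedding of $H$ into $L_a$ which fixes each $u<g$ and sends $\gamma$ to $g$. It maps $H\cap\gamma$ increasingly into $g$, so $H\cap\gamma=g$. If $g<\gamma$, then $C_\gamma\in H$ gives $g\in C_\gamma$, although $g$ is $\eta$-large. If $g=\gamma$, then $H=L_{\gamma^+}$ embeds into $L_a$, although $a<\gamma^+$.
\end{proof}

\section{The upper bounds.}

\head{Notation.} Fix $\xi\geq2$ and a dictionary $A$, coded by $z$, and put $y:=p\oplus z$. We set
$$X_0:=n^\omega,\qquad X_{\theta+1}:=A^-X_\theta,\qquad X_\lambda:=\bigcap_{\theta<\lambda}X_\theta\quad(\lambda\mbox{ limit}).$$
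These sets decrease and contain $A^\infty$. We have $\alpha\notin X_\theta$ exactly when the tree of partial decompositions of $\alpha$ is well-founded and its root has rank less than $\theta$. So $X_\theta$ is $\Delta^1_1$ in $y$ and any code of $\theta$, uniformly. If $X_\theta=X_{\theta+1}$, then $X_\theta=A^\infty$, by $(*)$.

A property of hereditarily countable sets $u$ is called $\Pi^1_1$ if it is a $\Pi^1_1$ condition on $y$ and an arbitrary real coding $u$. We use the following results, where $N$ is a countable admissible level.

\medskip\noindent(D1) (Barwise, [B, IV.3].) Each $\Pi^1_1$ property is expressed, for $u\in N$, by $N\models\sigma(u)$, where $\sigma$ is a $\Sigma_1$ formula independent of $N$ and $y$. In particular, the property holds as soon as some countable level satisfies $\sigma(u)$.

\medskip\noindent(D2) (See [M].) Let $u\in N$ be nonempty, and force with $u^{<\omega}$. The forcing relation for $\Delta_0$ formulas is $\Delta_1$ over $N$. For comeager many $g\in u^\omega$, the forcing theorem holds and $N[g]$ is admissible, with the same ordinals as $N$.

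\medskip\noindent(D3) If $B\subseteq\neg A^\infty$ is $\Sigma^1_1$ in $y$ and any code of some $u\in N$, then $B\cap X_\theta=\emptyset$ for some $\theta\in N$. This is the effective boundedness theorem, applied to a code of $u$ in a model $N[g]$.

\medskip\noindent(D4) (Louveau [Lou].) If two $\Sigma^1_1(y,r)$ sets are separated by a $\bP^0_\xi$ set, then they are separated by one with a $\Delta^1_1(y,r)$ code. In particular, ``$X_\theta\in\bP^0_\xi$'' and ``$X_\theta\in\bS^0_\xi$'' are $\Pi^1_1$ properties of $\theta$.

\begin{lem}\label{enough}
Let $\Gamma$ be $\bS^0_\xi$ or $\bP^0_\xi$, and let $\hh$ be $\ha_\eta$, $\he_\eta$ or $\hs_\eta$. Assume that whenever $A^\infty\in\Gamma$, there is $\theta<\hh(y)$ with $X_\theta=X_{\theta+1}$. Then $\{A\mid A^\infty\in\Gamma\}\leq_WT(\hh)$.
\end{lem}

\begin{proof}
If $L_\zeta\prec_{\Sigma_2}L_\delta$ and $\zeta<\delta$, then $\Sigma_1$-elementarity makes $\zeta$ admissible and a limit of admissibles. So $\delta$ is a limit of admissibles too. Thus in all cases $L_{\hh(y)}$ is a union of admissible levels. Let $\sigma(\theta)$ express ``$X_\theta=X_{\theta+1}$ and $X_\theta\in\Gamma$'', as in (D1). Then $A^\infty\in\Gamma$ if and only if $L_{\hh(y)}\models\exists\theta\,\sigma(\theta)$.
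\end{proof}

We need Borel codes that may be uncountable in $N$. A \emph{$0$-code} is a word $s$, and $[s]:=N_s$. For $\mu\geq1$, a \emph{$\mu$-code} is a countable set $c$ of pairs $(\nu,d)$, where $\nu<\mu$ and $d$ is a $\nu$-code. We abbreviate $(\nu,d)\in c$ to $d\in c$, and we set
$$[c]:=n^\omega\setminus\bigcup_{d\in c}[d]\in\bP^0_\mu.$$
We record three facts about codes.

\medskip\noindent(C1) The sets coded in $N$ are closed under complements and finite intersections. By $\Sigma_1$ recursion, they include the sets $sX_\theta$, for $s\in n^{<\omega}$ and $\theta\in N$.

\medskip\noindent(C2) A countable family of codes which contains the $0$-codes, and the members of its codes, generates a Polish topology. This follows by induction from 13.2 and 13.3 in [K].

\medskip\noindent(C3) If $j\leq\xi$ and $\aleph_j$ exists in a level, then each $(1+j)$-code in this level is a subset of $L_{\aleph_j}$. It belongs to $L_{\aleph_{j+1}}$ if $\aleph_{j+1}$ exists. This follows by induction from (L1).

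\begin{lem}\label{separation}
Let $\theta\in N$ be infinite. If $A^\infty\in\bP^0_\xi$, there is a $\xi$-code $c\in N$ with $A^\infty\subseteq[c]\subseteq X_\theta$. If $A^\infty\in\bS^0_\xi$, there is one with $A^\infty\subseteq\neg[c]\subseteq X_\theta$. In both cases we can take $c$ with no $0$-code as a member.
\end{lem}

\begin{proof}
Let $(s_k)$ list $n^{<\omega}$. For $w\in2^\omega$, we use the universal sets
$$U^1_w:=\neg\bigcup_{w(k)=1}N_{s_k},\qquad U^\mu_w:=\neg\bigcup_kU^{\mu_k}_{(w)_k}\quad(1<\mu\leq\xi).$$
Here $(\mu_k)$ lists $[1,\mu)$ with infinite repetitions, uniformly recursively in $p$. Given a name $\dot w\in N$ for a real, and $q\in\theta^{<\omega}$, we define in $N$, by $\Sigma_1$ recursion,
\begin{align*}
c(1,\dot w,q)&:=\{(0,s_k)\mid\mbox{some }q'\supseteq q\mbox{ forces }\dot w(k)=1\},\\
c(\mu,\dot w,q)&:=\{(\mu_k,c(\mu_k,(\dot w)_k,q'))\mid k\in\omega,\ q'\supseteq q\}.
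\end{align*}
By induction and the Baire property, $[c(\mu,\dot w,q)]$ is the set of $\alpha$ that lie in $U^\mu_{\dot w^g}$ for comeager many $g\supseteq q$.

For comeager many $g\in\theta^\omega$, the admissible set $N[g]$ contains a code $r$ of $\theta$, and so all $\Delta^1_1(y,r)$ reals. By (D4) it contains a real $w$ such that $U^\xi_w$ satisfies the two inclusions required of $[c]$. There are only countably many names. So a single name $\dot w$ gives such a real for comeager many $g$ extending some $q$. Take $c:=c(\xi,\dot w,q)$.
\end{proof}

\begin{prop}
If $\eta$ is least with $\eta^*\geq\xi$, then $\bP_\xi\leq_WT(\ha_\eta)$.
\end{prop}

\begin{proof}
Let $A^\infty\in\bP^0_\xi$, $N:=L_{\ha_\eta(y)}$ and $\kappa:=\aleph_\eta^N$. We show that $X_\kappa=X_{\kappa+1}$. Let $\alpha\notin X_{\kappa+1}$. Lemma \ref{separation} gives $1\leq\mu<\xi$ and a $\mu$-code $d\in N$ with $\alpha\in[d]\subseteq\neg A^\infty$. By (D3), $[d]\cap X_\theta=\emptyset$ for some $\theta\in N$. Let $\sigma(d,\theta)$ express this, and choose a level $L_b\in N$ satisfying it.

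By the choice of $\eta$, there is $i<\eta$ with $\mu\leq1+i+1$. Working in $N$, take $H\prec L_b$ of cardinality $\aleph_i$ with $L_{\aleph_i}\cup(\xi+1)\cup\{d,\theta\}\subseteq H$, enlarging $b$ if necessary. Let $\pi$ be its collapse. By (C3), $\pi$ fixes the members of $d$ which lie in $H$. So $\pi(d)=d\cap H$, and $\alpha\in[\pi(d)]$. By (D1), $[\pi(d)]\cap X_{\pi(\theta)}=\emptyset$. As $\pi(\theta)<\aleph_{i+1}^N\leq\kappa$, we get $\alpha\notin X_\kappa$.
\end{proof}

\begin{prop}
If $\xi$ is a limit, then $\bS_\xi\leq_W\neg T(\hr_\xi)$.
\end{prop}

\begin{proof}
Let $\kappa:=\hr_\xi(y)$. For an ordinal $\gamma$, let $V(\gamma)$ be the union of the sets $[d]\subseteq X_\gamma$, where $d\in L_\gamma$ is a $\mu$-code with $\mu<\xi$. This set is $\bS^0_\xi$, and ``$\alpha\in V(\gamma)$'' is $\Pi^1_1$ in $\alpha$ and $\gamma$. We claim that
$$A^\infty\in\bS^0_\xi\ \Leftrightarrow\ A^\infty\subseteq V(\gamma)\mbox{ for each }\xi\mbox{-large }\gamma<\kappa.$$
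As $\kappa$ is a limit of admissibles, the negation of the right-hand side is $\Sigma_1$ over $L_\kappa$. So the claim suffices.

If $A^\infty\in\bS^0_\xi$ and $\gamma$ is $\xi$-large, take $c\in L_{\gamma^+}$ with $A^\infty\subseteq\neg[c]\subseteq X_\gamma$. The members of $c$ are in $L_\gamma$ by (C3), so $\neg[c]\subseteq V(\gamma)$.

Conversely, assume the right-hand side. By (D1), $\Sigma^1_1$ properties of $\kappa$ reflect to $\xi$-large ordinals. They may have a parameter in $L_\kappa$, since it can be coded by its position in $<_L$. In particular $A^\infty\subseteq V(\kappa)$. Now let $d$ be one of the codes defining $V(\kappa)$, and suppose that $[d]\not\subseteq A^-V(\kappa)$. By reflection, $B:=[d]\setminus A^-V(\gamma)$ is nonempty for some $\xi$-large $\gamma<\kappa$ with $d\in L_\gamma$. As $A^\infty\subseteq A^-V(\gamma)$, the set $B$ misses $A^\infty$. By (D3) it misses $X_\theta$ for some $\theta<\gamma^+<\kappa$. This contradicts $[d]\subseteq X_\kappa$. So $V(\kappa)\subseteq A^-V(\kappa)$, and $V(\kappa)=A^\infty$ by $(*)$.
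\end{proof}

\begin{prop}
If $\xi=1+\eta+1$ and $\eta=i+1$, then $\bS_\xi\leq_WT(\hs_\eta)$.
\end{prop}

\begin{proof}
Let $A^\infty\in\bS^0_\xi$, $N:=L_{\hs_\eta(y)}$, $\delta:=\aleph_\eta^N$ and $k:=\aleph_i^N$. By minimality, $N=L_{\delta^+}$. Unfolding twice the code given by Lemma \ref{separation}, we get a family $\mathcal D\in N$ of sets of $(1+i)$-codes such that
$$\neg X_\delta\subseteq K(\mathcal D)\subseteq\neg A^\infty,\quad\mbox{where }K(\mathcal D):=\bigcap_{d\in\mathcal D}\bigcup_{e\in d}[e].$$
By (C3), these codes $e$ are subsets of $L_k$ and elements of $L_\delta$. Enlarging $e$ shrinks $[e]$. So we may assume that each $d\in\mathcal D$ contains every $(1+i)$-code in $L_\delta$ which includes a member of $d$.

\pt By (D3), $K(\mathcal D)\cap X_\theta=\emptyset$ for some $\theta\in N$. Choose a level $L_b\in N$, with $b>\delta$, satisfying the $\Sigma_1$ formula which expresses this. By stationarity, there are an $\eta$-large $\gamma\in(k,\delta)$ and $H\prec L_b$ with $\mathcal D,\theta,\delta\in H$ and $H\cap L_\delta=L_\gamma$. The collapse of $H$ sends $\mathcal D$ to $\bar{\mathcal D}:=\{d\cap L_\gamma\mid d\in\mathcal D\cap H\}$, and $\theta$ to some $\bar\theta$. Since $L_b$ has no admissible above $\delta$, we have $\bar\theta<\gamma^+<\delta$. By (D1),
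$$K(\bar{\mathcal D})\cap X_{\bar\theta}=\emptyset.$$

\pt Suppose that $S:=X_{\bar\theta}\setminus X_{\bar\theta+1}$ is nonempty. Note that $S\subseteq K(\mathcal D)$. Give $S$ the Polish topology generated by the codes in $L_{\gamma^+}$. Let $d\in\mathcal D\cap H$. The sets $[e]$, $e\in d$, are closed and cover $S$. By Baire's theorem, each nonempty open subset of $S$ contains a nonempty set $S'$, coded in $L_{\gamma^+}$, with $S'\subseteq[e]$ for some $e\in d$. Let
$$e':=\{(\nu,f)\in L_k\mid\nu<1+i,\ f\mbox{ is a }\nu\mbox{-code},\ [f]\cap S'=\emptyset\}.$$
Then $e\subseteq e'$ and $S'\subseteq[e']$. By (D1), $e'$ is $\Sigma_1$ over $L_{\gamma^+}$. Its $\Sigma_1$ enumeration without repetitions has length less than $\gamma$, since otherwise $L_{\gamma^+}$ would contain an injection of $\gamma$ into $L_k$. So $e'\in L_{\gamma^+}$ by $\Sigma_1$ replacement, and $e'\in L_\gamma$ by (L1). Thus $e'\in d\cap L_\gamma$.

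This shows that $K(\bar{\mathcal D})$ is comeager in $S$, which is absurd. So $X_{\bar\theta}=X_{\bar\theta+1}$, and Lemma \ref{enough} applies.
\end{proof}

\begin{prop}
If $\xi=1+\eta+1$ and $\eta$ is $0$ or a limit, then $\bS_\xi\leq_WT(\he_\eta)$.
\end{prop}

\begin{proof}
Let $\delta:=\he_\eta(y)$, $L_\zeta\prec_{\Sigma_2}L_\delta$ and $\kappa:=\aleph_\eta^{L_\delta}<\zeta<\delta$. Suppose that $\neg A^\infty=\bigcap_mO_m$ with $O_m\in\bS^0_{1+\eta}$, and that $X_\zeta\neq X_{\zeta+1}$. By Lemma \ref{enough}, it is enough to reach a contradiction.

Call a $\mu$-code \emph{small} if it is in $L_\delta$ and $\mu<1+\eta$. Small codes are in $L_\kappa$, by (C3). The sets they code form a basis of a Polish topology $\tau$. For a finite sequence $w$ of words of $A^-$, with concatenation $w^*$, we set $Z_w:=w^*X_\zeta\setminus X_\delta$. Then $Z_\emptyset\neq\emptyset$, and $Z_{wa}\subseteq Z_w$ for $a\in A^-$.

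\pt Let $d$ be small. Let $R(\theta,\theta')$ be the $\Sigma^1_1$ property ``$[d]\cap w^*X_\theta\not\subseteq X_{\theta'}$''. It is evaluated correctly in admissible levels, so it is $\Sigma_1$ over $L_\zeta$ and over $L_\delta$. If $[d]$ meets $Z_w$, then for each $\theta<\zeta$ the statement $\exists\theta'R(\theta,\theta')$ holds in $L_\delta$, hence in $L_\zeta$. By $\Sigma_2$-elementarity we get
$$[d]\cap Z_w\neq\emptyset\ \Leftrightarrow\ L_\zeta\models\forall\theta\,\exists\theta'R\ \Leftrightarrow\ L_\delta\models\forall\theta\,\exists\theta'R.\eqno(\ddagger)$$
Taking $\theta=\zeta+1$, we see that $\bigcup_{a\in A^-}Z_{wa}$ is $\tau$-dense in $Z_w$.

Let $Y$ be the set of $(\alpha,\vec a)\in n^\omega\times(A^-)^\omega$ such that $\alpha$ is in the $\tau$-closure of $Z_{\vec a|m}$ for each $m$. With $\tau$ on the first factor, $Y$ is Polish. The first projection $\pi$ maps $Y$ into $A^\infty$. The basic open set
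$$U(d,w):=\{(\alpha,\vec a)\in Y\mid\alpha\in[d],\ w\prec\vec a\}$$
is nonempty if and only if $[d]$ meets $Z_w$. Indeed, in this case density allows us to extend $w$ and shrink $[d]$ repeatedly, with nested closures and diameters tending to $0$, keeping the two sets meeting.

We show that each $\pi^{-1}(O_m)$ is comeager in $Y$, which is the desired contradiction. If $\eta=0$, this is immediate, because $O_m$ is open and contains every $Z_w$. So let $\eta$ be a limit. The next step adapts the main idea of [Lou].

\pt For $1\leq\mu<\eta$ and $Z\subseteq n^\omega$, let $c_\mu(Z)$ be the $\mu$-code whose members are the small $\nu$-codes $d$, $\nu<\mu$, with $[d]\cap Z=\emptyset$. Put $\cl_\mu(Z):=[c_\mu(Z)]\supseteq Z$. A \emph{source} is a $\tau$-continuous map $f$ from a Polish space into $n^\omega$, together with a basis of this space, such that:

\smallskip\noindent- the basis is closed under intersection with $f^{-1}([d])$, for small $d$,

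\noindent- $c_\mu(f[U])\in L_\delta$ for each basic $U$ and each $\mu$.

\smallskip\noindent The map $\pi$ is a source, since by $(\ddagger)$ its codes are definable over $L_\zeta$. If $\kappa<\beta<\delta$ is admissible and $S$ is coded in $L_\beta$, then the inclusion of $S$, with the basis of sets coded in $L_\beta$, is a source. Its codes are definable over $L_\beta$, by (D1).

\medskip\noindent\emph{Claim.} Let $f,f'$ be sources, $U,U'$ nonempty basic sets for them, and $D\in\bP^0_\mu$. If $f^{-1}(D)$ is comeager in $U$ and $f'[U']\subseteq\cl_\mu(f[U])$, then $f'^{-1}(D)$ is comeager in $U'$.

\medskip We argue by induction on $\mu$. For $\mu=1$, $D$ contains the usual closure of $f[U]$, which is $\cl_1(f[U])$. Suppose that the claim fails for $\mu>1$. Then there are $\nu<\mu$, a $\bP^0_\nu$ set $D'$ disjoint from $D$, and a nonempty basic $U''\subseteq U'$ in which $f'^{-1}(D')$ is comeager. The set $F:=\cl_\nu(f'[U''])$ has a small $\nu$-code and meets $\cl_\mu(f[U])$. So it meets $f[U]$. By induction, $f^{-1}(D')$ is comeager in the nonempty basic set $U\cap f^{-1}(F)$. This is absurd, and the claim is proved.

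\pt Now let $U(d,w)$ be nonempty. For some $\theta<\delta$, the set $S:=([d]\cap w^*X_\zeta)\setminus X_\theta$ is nonempty. It is coded in an admissible $L_\beta$ with $\kappa<\beta<\delta$, and $S\subseteq O_m$. By Baire's theorem, some $\bP^0_\mu$ set $D\subseteq O_m$, with $\mu<\eta$, is comeager in a nonempty basic $S'\subseteq S$. The basic set $U(d,w)\cap\pi^{-1}(\cl_\mu(S'))$ is nonempty, because $S'\subseteq[d]\cap Z_w$. By the claim, $\pi^{-1}(D)$ is comeager in it. Hence $\pi^{-1}(O_m)$ is comeager in $Y$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\medskip
\begin{proof}[Proof of Corollary \ref{cor}.]
(a) The ordinal $\hh(y)$ is computed correctly in any countable admissible level containing $\hh(y)^+$. So both $T(\hh)$ and its complement assert the existence of a countable level with a first order property, and both are $\bS^1_2$. For $\xi=1$, use Theorem \ref{main}(b).

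\smallskip\noindent(b) In (c), (d) and (e) of the theorem we have $\hh(y)>\omega_1^y$. So both WO and its complement reduce to $T(\hh)$. They also reduce to $\bS_1$. The set of $A\in\bS_1$ with $A^\infty\in\Delta^1_1(A)$ is co-analytic by [L], so it is not all of $\bS_1$.

\smallskip\noindent(c) The equivalences are read off from the theorem, and $\bP_1<_W\bP_2$ by the proof of (b). Let $1\leq\eta<\eta'$, and let $z'$ be recursive in $z$. If $\kappa$ is $\aleph_{\eta+1}$ in $L_{\ha_{\eta'}(p\oplus z)}[p\oplus z]$, then $L_\kappa[p\oplus z']$ is admissible and $\aleph_\eta$ exists in it. So $\ha_\eta(p\oplus z')<\ha_{\eta'}(p\oplus z)$. It follows that $T(\ha_\eta)$ and the diagonal set
$$\{z\mid z\mbox{ codes a continuous }f:2^\omega\to\omega\times2^\omega\mbox{ with }f(z)\notin T(\ha_\eta)\}$$
both reduce to $T(\ha_{\eta'})$. The diagonal set does not reduce to $T(\ha_\eta)$.
\end{proof}

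\begin{center}
\textbf{Table of the Wadge degrees} ($\lambda$ a limit, $1\leq m<\omega$)

\medskip
\begin{tabular}{|c|c|c|}
\hline
$\xi$ & $\bP_\xi$ & $\bS_\xi$\\
\hline
$1$ & $\bP^1_1$-complete & co-$\mathcal A\bP^1_1$-complete\\
$2$ & $T(\ha_1)$ & $T(\he_0)$\\
$m+2$ & $T(\ha_m)$ & $T(\hs_m)$\\
$\lambda$ & $T(\ha_\lambda)$ & $\neg T(\hr_\lambda)$\\
$\lambda+1$ & $T(\ha_{\lambda+1})$ & $T(\he_\lambda)$\\
$\lambda+m+1$ & $T(\ha_{\lambda+m})$ & $T(\hs_{\lambda+m})$\\
\hline
\multicolumn{3}{|c|}{$\bD$ is $\bS^1_2$-complete}\\
\hline
\end{tabular}
\end{center}

\section{References.}

{\parindent=0pt\parskip=2pt
[B] J. Barwise, \emph{Admissible sets and structures}, Springer, 1975

[CSW] M. Carl, P. Schlicht and P. Welch, \emph{Countable ranks at the first and second projective levels}, arXiv:2207.08754

[D] K. J. Devlin, \emph{Constructibility}, Springer, 1984

[F] O. Finkel, \emph{On some sets of dictionaries whose $\omega$-powers have a given complexity}, Math. Log. Q. 56 (2010), arXiv:0911.3307

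[FL1] O. Finkel and D. Lecomte, \emph{Classical and effective descriptive complexities of $\omega$-powers}, Ann. Pure Appl. Logic 160 (2009), arXiv:0708.4176

[FL2] O. Finkel and D. Lecomte, \emph{Descriptive set theory and $\omega$-powers of finitary languages}, arXiv:2007.08636

[Fr] H. Friedman, \emph{Higher set theory and mathematical practice}, Ann. Math. Logic 2 (1971)

[Ha] S. Hachtman, \emph{Calibrating determinacy strength in levels of the Borel hierarchy}, J. Symbolic Logic 82 (2017)

[Hj] G. Hjorth, \emph{An absoluteness principle for Borel sets}, J. Symbolic Logic 63 (1998)

[HKL] G. Hjorth, A. S. Kechris and A. Louveau, \emph{Borel equivalence relations induced by actions of the symmetric group}, Ann. Pure Appl. Logic 92 (1998)

[K] A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995

[KMS] A. S. Kechris, D. Marker and R. L. Sami, \emph{$\Pi^1_1$ Borel sets}, J. Symbolic Logic 54 (1989), 915--920

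[L] D. Lecomte, \emph{$\omega$-powers and descriptive set theory}, J. Symbolic Logic 70 (2005), 1210--1232, arXiv:0710.0153

[Lou] A. Louveau, \emph{A separation theorem for $\Sigma^1_1$ sets}, Trans. Amer. Math. Soc. 260 (1980), 363--378

[M] A. R. D. Mathias, \emph{Provident sets and rudimentary set forcing}, Fund. Math. 230 (2015)

[S] J. Stern, \emph{On Lusin's restricted continuum problem}, Ann. of Math. 120 (1984)

[W] P. D. Welch, \emph{Eventually infinite time Turing machine degrees: infinite time decidable reals}, J. Symbolic Logic 65 (2000)
\par}

\end{document}
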